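\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Fq}{\mathbf{F}_{q}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_{p}}
\newcommand{\oF}{\mathfrak{o}_{F}}
\newcommand{\HH}{\mathcal{H}}
\title{Injective envelopes and supersingular representations of $\GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field with residue field $\Fq$ of characteristic $p$, and let $G=\GL_2(F)$. The classification of irreducible smooth $\Fbar$-representations of $G$ by Barthel and Livn\'e \cite{bl} left one class undescribed, the supersingular ones. Breuil \cite{br} determined these for $F=\mathbf{Q}_p$. For arbitrary $F$, Pa\v{s}k\=unas \cite[\S 6.4]{pa} attached an irreducible admissible supersingular representation to each supersingular module $M_\gamma$ of the pro-$p$ Iwahori Hecke algebra. He thus obtained $q(q-1)/2$ isomorphism classes which have a central character trivial on a given uniformiser. This note gives a short proof of his theorem, for every $F$ and every $p$.

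The plan of the proof is his. One takes an injective envelope $E$ of a small representation of $K=\GL_2(\oF)$, extends the action of $K$ on $E$ to $G$, and reads off irreducibility from the $K$-socle. To extend the action he computes the invariants of $E$ under the pro-$p$ Iwahori subgroup $I_1$, using explicit models of the principal indecomposable representations of $\GL_2(\Fq)$. He also remarks that it would be enough to know the action of the torus on these invariants.

The shortest earlier proof known to us comes from Breuil and Pa\v{s}k\=unas \cite[\S 9]{bp}; see also \cite{notes}. They saw that one only needs each character $\chi$ of the torus to occur in $E^{I_1}$ as often as its conjugate $\chi^s$. Their existence theorem \cite[Theorem 9.8]{bp} remains the standard tool, as in \cite{sh} and \cite{hu}. That route to the theorem uses the irreducible representations of $\GL_2(\Fq)$, a comparison of the composition factors of its principal series, and a decomposition of $E$ into injective envelopes for the Iwahori subgroup $I$. Supersingularity is then deduced from the classification results of \cite{bl} or \cite{vig}. The theorem of \cite{hkv} for general reductive groups assumes that $F$ has characteristic zero and does not give the count.

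None of these ingredients is needed here. The main point is that $E|_I$ is the space of functions $\Ind_H^I(E^{I_1})$, where $H$ is the finite diagonal torus, and that this one description settles the whole extension problem. The symmetry between $\chi$ and $\chi^s$ follows from it, because the Borel subgroup of $\GL_2(\Fq)$ consists of two $H$-double cosets (Lemma \ref{symmetry}). The missing generator of $G$ then acts on all of $E$ by a change of variable, see (\ref{formula}). This is the content of Section \ref{envelopes}.

Section \ref{modules} replaces the two classifications by direct calculations. We realise $M_\gamma$ in two spaces of homogeneous polynomials, which need not be irreducible. We then check that $M_\gamma$ cannot occur in a subquotient of a principal series. The theorem is deduced in Section \ref{construction}. The only outside inputs, beyond elementary group and representation theory, are the three general facts (A), (B), (C) stated below. We do not recover the Hecke module structure of the whole of $E^{I_1}$, which \cite{pa} obtains along the way and which the theorem does not involve.

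Some further attributions are in order. Proposition \ref{extension} is a form of the existence theorem of \cite{bp}. What we contribute to it is the proof, by the double coset count and formula (\ref{formula}). Lemma \ref{model} is a standard property of injective objects, and the invariants in Lemma \ref{polynomials} are classical. Lemma \ref{criterion} adapts known arguments about principal series and their restriction to the Borel subgroup; compare \cite{bl}, \cite{borel}, \cite{vigps}. All of these statements are proved in full.

\subsection{Notation}

Fix a uniformiser $\varpi$ of the valuation ring $\oF$ and an embedding $\Fq\hookrightarrow\Fbar$. Write $[t]$ for the Teichm\"uller lift of $t\in\Fq$. The subgroups $K_1\subset I_1\subset I$ of $K$ consist of the matrices whose reduction is, respectively, trivial, upper unipotent and upper triangular. Put
$$H=\{\diag([\lambda],[\mu]):\lambda,\mu\in\Fq^\times\},$$
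and let $Z$ be the group of scalar matrices in $H$. Then $I=H\ltimes I_1$, the group $I_1$ is pro-$p$, and $p$ does not divide $|H|$. Let $P$ be the upper triangular subgroup of $G$, and set
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
n_s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}.$$
Since $\Pi^2=\varpi$, the automorphism $g\mapsto g^\Pi=\Pi g\Pi^{-1}$ is an involution. It preserves $I$, $I_1$ and $H$, and $h^\Pi=shs$ for $h\in H$. For a character $\chi$ of $H$ put $\chi^s(h)=\chi(shs)$. A subscript $\chi$ denotes the $\chi$-eigenspace, and likewise for characters of $Z$.

Representations are smooth and have coefficients in $\Fbar$. Those of $K$ form the category $\Rep_K$. Induction is smooth and unnormalised, with the action by right translation. A representation is admissible if every open subgroup has a finite dimensional space of invariants. As in \cite{pa}, we use the following definition.

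\begin{defi}
An irreducible representation of $G$ with a central character is supersingular if there is no character $\eta$ of $P$ such that it occurs as a subquotient of $\Ind_P^G\eta$.
\end{defi}

We take the following facts for granted.
\begin{itemize}
\item[(A)] A non-zero representation of a pro-$p$ group has a non-zero fixed vector. This reduces at once to finite $p$-groups, for which see \cite[\S 8, Proposition 26]{serre}.
\item[(B)] Every $A\in\Rep_K$ has an injective envelope, that is, an injective object $E\supseteq A$ all of whose non-zero subrepresentations meet $A$ non-trivially. See for instance \cite[\S 3]{compl}.
\item[(C)] The group $G/\varpi^{\mathbf Z}$ is the amalgam of $K$ and $I\rtimes\{1,\Pi\}$ along $I$. This is \cite[I.4.1, Theorem 6]{trees}, applied to the barycentric subdivision of the tree of \cite[II.1]{trees}, on which a half-edge is a fundamental domain.
\end{itemize}
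We use (C) in the following form. Let $E\in\Rep_K$, and let $\iota$ be a linear operator on $E$ with $\iota^2=1$ and $\iota g=g^\Pi\iota$ for all $g\in I$. Then the action of $K$ extends to $G$, with $\Pi$ acting by $\iota$ and $\varpi$ acting trivially. The extension is smooth because $K$ is open.

\section{Supersingular modules}\label{modules}

Let $\chi$ be a character of $H$ and let $\gamma=\{\chi,\chi^s\}$. Put $\epsilon=1$ if $\chi=\chi^s$, and $\epsilon=0$ otherwise. Consider the element
$$T=\sum_{t\in\Fq}u([t])\,n_s^{-1}$$
of the group algebra of $K$.

\begin{defi}\label{Mgamma}
Let $\pi$ be a representation of $G$. A copy of $M_\gamma$ in $\pi$ is a subspace of $\pi^{I_1}$ with a basis $v_1,v_2$ such that
\begin{equation}\label{relK}
hv_1=\chi(h)v_1,\quad hv_2=\chi^s(h)v_2,\quad Tv_1=-\epsilon v_1,\quad Tv_2=0
\end{equation}
for all $h\in H$, and
\begin{equation}\label{relPi}
\Pi v_1=v_2,\quad \Pi v_2=v_1.
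\end{equation}
\end{defi}

The Hecke algebra $\HH=\End_G(\cInd_{I_1}^G\mathbf 1)$ has standard generators $T_h$, $T_{n_s}$, $T_\Pi^{\pm1}$, which act on $\pi^{I_1}$ by $h^{-1}$, $T$, $\Pi^{\mp1}$; see \cite{vig}. A copy of $M_\gamma$ is therefore exactly an $\HH$-submodule isomorphic to the module called $M_\gamma$ in \cite[\S 2.1]{pa}. The algebra $\HH$ plays no other role below.

\subsection{Homogeneous polynomials}

\begin{lem}\label{polynomials}
There are finite dimensional representations $A_1,A_2$ of $K$ such that $A_1^{I_1}$ and $A_2^{I_1}$ are lines, spanned by vectors $v_1$ and $v_2$ satisfying (\ref{relK}).
\end{lem}

\begin{proof}
For $0\le d\le q-1$ let $V_d\subset\Fbar[X,Y]$ be the space of homogeneous polynomials of degree $d$. An element $g\in K$ acts through its reduction $\bar g$, by $(gQ)(X,Y)=Q((X,Y)\bar g)$. The vector $X^d$ is fixed by $I_1$. Conversely, if $Q$ is fixed by all the $u([t])$, then $Q(1,t)=Q(1,0)$ for all $t\in\Fq$. As $d<q$, the polynomial $Q(1,Y)$ is constant. Thus $V_d^{I_1}=\Fbar X^d$.

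The sum $\sum_{t\in\Fq}t^j$ is $0$ for $0\le j<q-1$ and is $-1$ for $j=q-1$. Hence
$$TX^d=(-1)^d\sum_{t\in\Fq}(tX+Y)^d=
\begin{cases}0&\text{if }d<q-1,\\ -X^d&\text{if }d=q-1.\end{cases}$$
This is unaffected by a twist by a power of $\det$. Write $\chi(\diag([\lambda],[\mu]))=\lambda^{a+r}\mu^a$ with $1\le r\le q-1$, so that $\epsilon=1$ exactly when $r=q-1$. Then
$$A_1=V_r\otimes{\det}^a,\qquad A_2=V_{q-1-r}\otimes{\det}^{a+r}$$
have the required properties, with $v_1=X^r$ and $v_2=X^{q-1-r}$.
\end{proof}

\subsection{Principal series}

\begin{lem}\label{criterion}
No quotient of $V=\Ind_P^G\eta$ contains a copy of $M_\gamma$.
\end{lem}

\begin{proof}
Let $V_0$ be the $P$-stable hyperplane of functions in $V$ which vanish at $1$. Since $G=P\sqcup Psu(F)$, sending $f$ to $\varphi(x)=f(su(x))$ identifies $V_0$ with the space of locally constant, compactly supported functions on $F$. The action of $P$ becomes
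\begin{equation}\label{affine}
\bigl(u(b)\diag(a,d)\,\varphi\bigr)(x)=\eta(\diag(d,a))\,\varphi\bigl(d(x+b)/a\bigr).
\end{equation}
Let $\varphi_0$ be the characteristic function of $\oF$. Its $P$-translates span $V_0$. Up to a scalar it is the only $u(\oF)$-fixed function supported in $\oF$.

Suppose that $V/V'$ contains a copy $M$ of $M_\gamma$, and let $\widetilde M\subseteq V$ be the preimage of $M$.

\textit{Step 1: $V'\cap V_0=0$.} Otherwise, by (\ref{affine}), the functions in $V'\cap V_0$ supported in $\oF$ form a non-zero representation of $u(\oF)$. By (A) it contains $\varphi_0$. Then $V_0\subseteq V'$, which is impossible as $\dim M=2$. Since $V'$ is $G$-stable, it follows that an element of $V'$ which vanishes at some point of $G$ is zero.

\textit{Step 2: $I_1$ fixes $\widetilde M$ pointwise.} For $f\in\widetilde M$ and $g\in I_1$ we have $gf-f\in V'$. By (A), $\eta$ is trivial on pro-$p$ subgroups. So $gf-f$ vanishes at $1$ if $g$ is upper triangular, and at $s$ if $g$ is lower triangular. In both cases $gf=f$ by Step 1, and such elements generate $I_1$.

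\textit{Step 3.} As $\dim\widetilde M\ge2$, there is a non-zero $f\in\widetilde M\cap V_0$. By Step 2 it is fixed by $u(\oF)$ and vanishes on $PI_1$, which contains $su(x)$ for all $x\notin\oF$. Hence $\varphi_0\in\widetilde M$. Now consider
$$S=T\Pi=\sum_{t\in\Fq}u([t])\diag(\varpi,-1).$$
By (\ref{relK}) and (\ref{relPi}) we have $Sv_1=0$ and $Sv_2=-\epsilon v_1$. So $S^2M=0$, and $S^2\varphi_0\in V'$. But (\ref{affine}) gives $S\varphi_0=\eta(\diag(-1,\varpi))\varphi_0$. Thus $\varphi_0\in V'$, contrary to Step 1.
\end{proof}

\section{Injective envelopes}\label{envelopes}

\subsection{Restriction to $I$}

In the next two lemmas $E$ is an admissible injective object of $\Rep_K$, and $W=E^{I_1}$ is regarded as a representation of $H$.

\begin{lem}\label{model}
There is an $I$-equivariant isomorphism $j:E\to\Ind_H^IW$ such that $j(w)(1)=w$ for all $w\in W$.
\end{lem}

\begin{proof}
Averaging over $H$ gives an $H$-equivariant projection $\pr:E\to W$. Put $j(v)(g)=\pr(gv)$. Since $I=HI_1$, an $I_1$-fixed function in $\Ind_H^IW$ is determined by its value at $1$. So $j$ is bijective on $I_1$-invariants, and its kernel is zero by (A).

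The restriction $E|_I$ is an injective object, because restriction from $K$ to $I$ has the exact left adjoint $\Ind_I^K$. Hence $j(E)$ has an $I$-stable complement. This complement has no non-zero $I_1$-fixed vector, so it is zero by (A).
\end{proof}

\begin{lem}\label{symmetry}
For every character $\psi$ of $H$ we have $\dim W_\psi=\dim W_{\psi^s}$.
\end{lem}

\begin{proof}
Lemma \ref{model} identifies $(E^{K_1})_\psi$ with the space of functions $f:I/K_1\to W$ such that
$$f(hgh')=\psi(h')\,hf(g)\qquad(h,h'\in H).$$
The group $I/K_1$ of upper triangular matrices over $\Fq$ has two $H$-double cosets, those of $1$ and of $u(1)$. An equality $hgh'=g$ forces $h'=h^{-1}$. It then holds for all $h\in H$ if $g=1$, and exactly for $h\in Z$ if $g=u(1)$. Thus $f$ amounts to a free choice of $f(1)\in W_\psi$ and $f(u(1))\in W_{\psi|_Z}$, and
$$\dim W_\psi=\dim (E^{K_1})_\psi-\dim W_{\psi|_Z}.$$
Neither term on the right changes when $\psi$ is replaced by $\psi^s$. Indeed, $s\in K$ maps $(E^{K_1})_\psi$ onto $(E^{K_1})_{\psi^s}$, and $\psi|_Z=\psi^s|_Z$.
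\end{proof}

\subsection{Extension to $G$}

\begin{prop}\label{extension}
Let $A$ be a finite dimensional representation of $K$, with injective envelope $E$. Let $\tau$ be a linear involution of $M=A^{I_1}$ such that $\tau M_\psi=M_{\psi^s}$ for all characters $\psi$ of $H$. Then $E$ extends to an admissible representation of $G$ on which $\varpi$ acts trivially, and in which $\Pi$ acts on $M$ by $\tau$.
\end{prop}

\begin{proof}
The representation $\Ind_{\{1\}}^KA$ is admissible, and by Frobenius reciprocity it is injective and contains $A$. The inclusion of $A$ extends to a map $E\to\Ind_{\{1\}}^KA$. Its kernel meets $A$ trivially and is therefore zero. So $E$ is admissible.

Put $W=E^{I_1}$ and choose decompositions $W_\psi=M_\psi\oplus C_\psi$. By Lemma \ref{symmetry} and the hypothesis on $\tau$, we have $\dim C_\psi=\dim C_{\psi^s}$. Extend $\tau$ to $W$ by the identity on $C_\psi$ if $\psi=\psi^s$, and by a pair of mutually inverse isomorphisms between $C_\psi$ and $C_{\psi^s}$ otherwise. Then $\tau^2=1$ and $\tau h^\Pi=h\tau$ on $W$, for all $h\in H$.

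Identify $E$ with $\Ind_H^IW$ by Lemma \ref{model}, and define
\begin{equation}\label{formula}
(\iota f)(g)=\tau\bigl(f(g^\Pi)\bigr)\qquad(g\in I).
\end{equation}
For $h\in H$ and $g,x\in I$ we have
\begin{align*}
(\iota f)(hg)&=\tau h^\Pi f(g^\Pi)=h\,(\iota f)(g),\\
(\iota(xf))(g)&=\tau f(g^\Pi x)=(\iota f)(gx^\Pi).
\end{align*}
The first line shows that $\iota$ is an operator on $E$, and the second that $\iota x=x^\Pi\iota$. Clearly $\iota^2=1$. By (C) the action of $K$ extends to $G$, with $\Pi$ acting by $\iota$ and $\varpi$ trivially. Finally, $\iota$ preserves the $I_1$-invariants and $(\iota f)(1)=\tau f(1)$, so $\iota$ restricts to $\tau$ on $W$.
\end{proof}

\section{Supersingular representations}\label{construction}

Given $\gamma=\{\chi,\chi^s\}$, let $A=A_1\oplus A_2$ and $v_1,v_2$ be as in Lemma \ref{polynomials}. Let $\tau$ be the involution of $A^{I_1}$ which exchanges $v_1$ and $v_2$. Proposition \ref{extension} turns an injective envelope of $A$ into an admissible representation $E_\gamma$ of $G$.

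\begin{defi}
We denote by $\pi_\gamma$ the $G$-subrepresentation of $E_\gamma$ generated by $v_1$.
\end{defi}

\begin{thm}\label{main}
The representation $\pi_\gamma$ is the unique irreducible subrepresentation of $E_\gamma$. It is admissible and supersingular, its central character is trivial on $\varpi$, and it contains a copy of $M_\gamma$. If $\pi_\gamma\cong\pi_{\gamma'}$, then $\gamma=\gamma'$.
\end{thm}

\begin{proof}
Let $\sigma_i\subseteq A_i$ be the $K$-representation generated by $v_i$. By (A), every non-zero subrepresentation of $A_i$ contains $v_i$. So $\sigma_i$ is irreducible and is the socle of $A_i$. By (B), every irreducible $K$-subrepresentation of $E_\gamma$ lies in $A$. Hence
\begin{equation}\label{socle}
\soc_KE_\gamma=\sigma_1\oplus\sigma_2.
\end{equation}
The two summands are not isomorphic: by (\ref{relK}) their $I_1$-fixed lines are distinguished by $H$ if $\epsilon=0$, and by $T$ if $\epsilon=1$. They are thus the only irreducible $K$-subrepresentations of $E_\gamma$.

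A non-zero $G$-subrepresentation of $E_\gamma$ meets $A$ non-trivially, so it contains $\sigma_1$ or $\sigma_2$. As $\Pi$ exchanges $v_1$ and $v_2$, it contains both, and hence contains $\pi_\gamma$. This proves the first assertion.

Admissibility is inherited from $E_\gamma$. The centre of $G$ lies in $\varpi^{\mathbf Z}I$, so it acts on the generator $v_1$, and hence on $\pi_\gamma$, by a character trivial on $\varpi$. The vectors $v_1,v_2$ satisfy (\ref{relK}) and (\ref{relPi}), so they span a copy of $M_\gamma$. By Lemma \ref{criterion}, $\pi_\gamma$ is supersingular.

Finally, (\ref{socle}) shows that $(\soc_K\pi_\gamma)^{I_1}\cong\chi\oplus\chi^s$ as a representation of $H$. So $\pi_\gamma$ determines $\gamma$.
\end{proof}

Counting the sets $\gamma$ completes the proof of the theorem of Pa\v{s}k\=unas.

\begin{thm}
For every non-Archimedean local field $F$ and every uniformiser $\varpi$, the group $\GL_2(F)$ has at least $q(q-1)/2$ isomorphism classes of irreducible admissible supersingular $\Fbar$-representations with a central character trivial on $\varpi$.
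\end{thm}

\begin{proof}
Of the $(q-1)^2$ characters of $H$, exactly $q-1$ satisfy $\chi=\chi^s$. The number of sets $\gamma$ is therefore
$$\frac{(q-1)^2+(q-1)}{2}=\frac{q(q-1)}{2},$$
and Theorem \ref{main} applies to each of them.
\end{proof}

\end{document}
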